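\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,tikz}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bl}{\boldsymbol{\ell}}
\newcommand{\Zp}{\mathbb{Z}_{\geq 0}}

\begin{document}

\title{Graph Series and the $q$-Vandermonde Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Milas's formulas for the graph series of two families of graphs: (i)~the leafless graphs $\Gamma_{3k+2}$, which generalize the pentagon, and (ii)~the star graphs $T_{2k+2}$. For the first family, a different order of summation reduces the formula to the $q$-Vandermonde identity, and no relation among multiple $q$-zeta values is needed. The case of the cyclic sum formula used in the original proof is recovered by the same method.
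\end{abstract}

\maketitle

\section{Introduction and summary of results}

In this paper we evaluate two families of $q$-series attached to graphs. For a simple graph $\Gamma$ with vertices $1,\dots,N$ and edge set $E$, the \emph{graph series} of $\Gamma$ is
\begin{equation}\label{def}
H_\Gamma(q):=\sum_{n_1,\dots,n_N\geq 0}
\frac{q^{\,n_1+\cdots+n_N+\sum_{\{i,j\}\in E}n_in_j}}{(q)_{n_1}\cdots(q)_{n_N}},
\qquad (z)_n:=\prod_{j=0}^{n-1}\bigl(1-zq^j\bigr).
\end{equation}
We work with formal power series. The summand is divisible by $q^{n_1+\cdots+n_N}$, so the summations may be performed in any order.

These series are the Hilbert series of arc algebras of edge algebras, and also the characters of certain principal subspaces of lattice vertex algebras \cite{BJM,JM,Li,MP}. Closed forms are known for few graphs. Bringmann, Jennings-Shaffer and Milas \cite{BJM} found that the pentagon, a graph $\Gamma_8$ on eight vertices, and the Dynkin diagram $E_6$ all lead to divisor sums. Milas \cite{Milas} placed these examples in the following two families, indexed by $k\geq1$.
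\begin{itemize}
\item The graph $\Gamma_{3k+2}$ is the path $1\sim2\sim\cdots\sim 3k+2$ together with the chords $3i+1\sim 3j+2$ for $0\leq i<j\leq k$. (In \cite[Section~2.2]{Milas} the chords with $i=0$, $i=1$ and $i\geq2$ are listed separately.) Thus $\Gamma_5$ is the pentagon.
\item The graph $T_{2k+2}$ is the tree formed by a central vertex with $k$ legs of length two and one leg of length one. Thus $T_6=E_6$.
\end{itemize}
Our purpose is to give a simpler proof of the following result.

\begin{Theorem}[{\cite[Theorem~1.1]{Milas}}]\label{main}
Let $k\geq1$.
\begin{itemize}
\item[(i)] We have
\[
H_{\Gamma_{3k+2}}(q)=\frac{q^{-1}}{(q)_\infty^{k+1}}\sum_{n\geq1}n\binom{n+k-2}{k-1}\frac{q^n}{1-q^n}.
\]
The sum over $n$ equals $q\frac{\mathrm d}{\mathrm dq}\log$ of MacMahon's product $\prod_{n\geq1}(1-q^n)^{-\binom{n+k-2}{k-1}}$.
\item[(ii)] We have
\[
H_{T_{2k+2}}(q)=\frac{q^{-1}\,\mathfrak z_q(k)}{(q)_\infty^{k+1}},
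\qquad
\mathfrak z_q(k):=\sum_{n\geq1}\frac{q^n}{(1-q^n)^k}=\sum_{n\geq1}\binom{n+k-2}{k-1}\frac{q^n}{1-q^n}.
\]
\end{itemize}
\end{Theorem}

The substance of the theorem is part (i). The only earlier proof for general $k$ that we know of is the original one, which passes through the multiple $q$-zeta values ($q$-MZVs)
\[
\mathfrak z_q^*(a_1,\dots,a_k):=\sum_{n_1\geq\cdots\geq n_k\geq1}\frac{q^{n_1}}{(1-q^{n_1})^{a_1}\cdots(1-q^{n_k})^{a_k}}.
\]
It has three stages. The graph series is first reduced to a nested sum over $n_2,n_5,\dots,n_{3k+2}$ \cite[Theorem~2.6]{Milas}. An identity with an extra parameter is then proved by induction and differentiated, which turns the nested sum into $\mathfrak z_q^*(2,1,\dots,1)$ \cite[Lemma~2.7]{Milas}. Finally, this value is computed from the cyclic sum formula of Ohno, Okuda and Zudilin \cite{OOZ}.

We sum instead over the vertices $3,6,\dots,3k$ and the two ends of the path. What remains is the left side of the $q$-Vandermonde identity divided by its right side, and the Lambert series can be read off. This one computation replaces all three stages. It uses three textbook identities, which we prove in Section~\ref{s:words}. One of its steps, the double sum \eqref{ends}, is known: it appears in \cite[Lemma~4.1]{BJM} and \cite[Lemma~2.5]{Milas}, and earlier in the enumeration of hooks in partitions \cite{RZ}. We derive it where it is used. Part (ii) already had a short proof, and ours is essentially that of \cite{Milas}.

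Although $q$-MZVs play no role in the proof, the same tools identify the numerator in part (i) as a $q$-MZV. This is done in Section~\ref{s:mzv}, without the cyclic sum formula.

\section{Graph series and Gaussian polynomials}

This section begins with the classical identities that we need. We then prove the two parts of Theorem~\ref{main}, and afterwards return to $q$-MZVs. Throughout, $\br$, $\bs$, $\bl$ are vectors in $\Zp^k$ with entries $r_i$, $s_i$, $\ell_i$, and the sums of their entries are denoted by $r$, $s$, $\ell$.

\subsection{Gaussian polynomials and binary words}\label{s:words}

Put
\[
\qbin{r+s}{r}:=\frac{(q)_{r+s}}{(q)_r(q)_s},
\qquad
w(\br,\bs):=q^{\sum_{i<j}s_ir_j}\prod_{i=1}^k\qbin{r_i+s_i}{r_i}.
\]
The next lemma consists of the $q$-binomial theorem, Euler's identity, and the $q$-Vandermonde identity with $k$ factors. The statements and the argument, which rests on MacMahon's count of inversions, are standard; see \cite[Chapters~2 and~3]{Andrews}.

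\begin{Lemma}\label{classical}
For integers $r,m\geq0$, we have
\begin{gather}
\sum_{s\geq0}\qbin{r+s}{r}z^s=\frac1{(z)_{r+1}},\label{binom}\\
\sum_{c\geq0}\frac{q^{c(m+1)}}{(q)_c}=\frac{(q)_m}{(q)_\infty}.\label{euler}
\end{gather}
For fixed $\bl\in\Zp^k$ and $0\leq r\leq\ell$, we have
\begin{equation}\label{vdm}
\sum_{\substack{\br+\bs=\bl\\ r_1+\cdots+r_k=r}}w(\br,\bs)=\qbin{\ell}{r}.
\end{equation}
\end{Lemma}

\begin{proof}
Give a binary word the weight $q^{\mathrm{inv}}$, where $\mathrm{inv}$ counts the inversions, that is, the pairs formed by a $1$ and a later $0$. The words with $r$ zeros and $s$ ones have total weight $\qbin{r+s}{r}$. Indeed, this is clear if $rs=0$, and otherwise it follows by induction, on deleting the last letter and using
\begin{equation}\label{pascal}
\qbin{r+s}{r}=\qbin{r+s-1}{r}+q^s\qbin{r+s-1}{r-1}.
\end{equation}

A word with $r$ zeros is specified by choosing, for each $j=0,\dots,r$, the number of ones that have exactly $j$ zeros to their right. Each such one creates $j$ inversions, and this gives \eqref{binom}. Letting $r\to\infty$ and putting $z=q^{m+1}$ gives \eqref{euler}.

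For \eqref{vdm}, cut a word of length $\ell$ with $r$ zeros into consecutive blocks of lengths $\ell_1,\dots,\ell_k$. If block $i$ has $r_i$ zeros and $s_i$ ones, there are $\sum_{i<j}s_ir_j$ inversions between different blocks. Hence the words with given $\br$ and $\bs$ have total weight $w(\br,\bs)$.
\end{proof}

\subsection{Graph series of $\Gamma_{3k+2}$, $k\geq1$}\label{s:gamma}

We rename the summation variables along the path as follows (see Figure~\ref{fig}):
\[
(n_1,\dots,n_{3k+2})=(u,\ r_1,c_1,s_1,\ \dots,\ r_k,c_k,s_k,\ v).
\]
The edges of $\Gamma_{3k+2}$ are $3i-1\sim3i\sim3i+1$ for $1\leq i\leq k$, and $3i+1\sim3j+2$ for $0\leq i\leq j\leq k$. In the new labels they read
\[
r_i\sim c_i\sim s_i,\qquad u\sim r_i,\qquad s_i\sim v,\qquad u\sim v,\qquad s_i\sim r_j\quad(i<j).
\]
The exponent of $q$ in \eqref{def} is therefore
\begin{equation}\label{exponent}
\sum_{i=1}^kc_i(r_i+s_i+1)\;+\;u(r+v+1)+v(s+1)\;+\;r+s+\sum_{i<j}s_ir_j.
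\end{equation}

\begin{figure}[ht]\centering
\begin{tikzpicture}[scale=1.15]
\node (u) at (0,0) {$u$};
\node (r1) at (1,0) {$r_1$}; \node (c1) at (2,0) {$c_1$}; \node (s1) at (3,0) {$s_1$};
\node (r2) at (4,0) {$r_2$}; \node (c2) at (5,0) {$c_2$}; \node (s2) at (6,0) {$s_2$};
\node (r3) at (7,0) {$r_3$}; \node (c3) at (8,0) {$c_3$}; \node (s3) at (9,0) {$s_3$};
\node (v) at (10,0) {$v$};
\draw (u)--(r1)--(c1)--(s1)--(r2)--(c2)--(s2)--(r3)--(c3)--(s3)--(v);
\path (u) edge[bend left=25] (r2) edge[bend left=27] (r3) edge[bend left=29] (v);
\path (s1) edge[bend right=25] (r3) edge[bend right=30] (v);
\path (s2) edge[bend right=25] (v);
\end{tikzpicture}
\caption{The graph $\Gamma_{11}$ with its summation variables.}\label{fig}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{main}\,(i)]
Fix $\br$ and $\bs$. By \eqref{exponent} and \eqref{euler}, the sum over $c_i$ equals $(q)_{r_i+s_i}/(q)_\infty$. Together with the denominators $(q)_{r_i}(q)_{s_i}$, it gives $\qbin{r_i+s_i}{r_i}/(q)_\infty$. Next, summing over $u$ by \eqref{euler} and over $v$ by \eqref{binom}, we get
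\begin{equation}\label{ends}
\begin{split}
\sum_{u,v\geq0}\frac{q^{u(r+v+1)+v(s+1)}}{(q)_u(q)_v}
&=\frac{(q)_r}{(q)_\infty}\sum_{v\geq0}\qbin{r+v}{r}q^{v(s+1)}\\
&=\frac{(q)_r}{(q)_\infty\,(q^{s+1})_{r+1}}
=\frac{1}{(q)_\infty\,(1-q^{r+s+1})}\qbin{r+s}{r}^{-1}.
\end{split}
\end{equation}
Multiplying these contributions and the remaining factor $q^{r+s+\sum_{i<j}s_ir_j}$, we obtain
\[
(q)_\infty^{k+1}H_{\Gamma_{3k+2}}(q)=\sum_{\br,\bs}\frac{q^{r+s}}{1-q^{r+s+1}}\;w(\br,\bs)\qbin{r+s}{r}^{-1}.
\]
Now group the terms according to the vector $\bl=\br+\bs$ and the integer $r\in\{0,\dots,\ell\}$. By \eqref{vdm}, the quotients $w(\br,\bs)\qbin{\ell}{r}^{-1}$ in each group add up to $1$. Hence
\[
(q)_\infty^{k+1}H_{\Gamma_{3k+2}}(q)=\sum_{\bl\in\Zp^k}\frac{(\ell+1)\,q^{\ell}}{1-q^{\ell+1}}
=\sum_{n\geq1}n\binom{n+k-2}{k-1}\frac{q^{n-1}}{1-q^n},
\]
because exactly $\binom{n+k-2}{k-1}$ vectors $\bl$ have $\ell=n-1$. The assertion about MacMahon's product follows from $q\frac{\mathrm d}{\mathrm dq}\log\frac1{1-q^n}=\frac{nq^n}{1-q^n}$.
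\end{proof}

\subsection{Graph series of $T_{2k+2}$, $k\geq1$}\label{s:star}

Let $m$ be the variable at the central vertex, and let $\ell_1,\dots,\ell_k$ be the variables at the midpoints of the long legs. The other $k+1$ vertices are leaves, one attached to each of these.

\begin{proof}[Proof of Theorem~\ref{main}\,(ii)]
By \eqref{euler}, the sum over a leaf cancels the denominator at its neighbor and leaves a factor $1/(q)_\infty$. Thus
\[
q\,(q)_\infty^{k+1}H_{T_{2k+2}}(q)=\sum_{m\geq0}\ \sum_{\bl\in\Zp^k}q^{(m+1)(\ell+1)}.
\]
Summing over $\bl$ first gives $\sum_{m\geq0}q^{m+1}/(1-q^{m+1})^k=\mathfrak z_q(k)$. Summing over $m$ first gives $\sum_{\bl}q^{\ell+1}/(1-q^{\ell+1})$, which is the second expression for $\mathfrak z_q(k)$.
\end{proof}

Both parts of Theorem~\ref{main} are now proved.

\subsection{The numerator as a multiple $q$-zeta value}\label{s:mzv}

The following evaluation is the one that \cite[Lemma~2.8]{Milas} takes from the cyclic sum formula of \cite{OOZ}. For $k=2$ it is an identity of Bell; see \cite{Bailey}. It was not used above, but it also follows from Lemma~\ref{classical}.

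\begin{Proposition}
For the index $(2,1,\dots,1)$ with $k\geq1$ entries,
\[
\mathfrak z_q^*(2,1,\dots,1)=\sum_{n\geq1}n\binom{n+k-2}{k-1}\frac{q^n}{1-q^n}=k\,\mathfrak z_q(k+1)-(k-1)\,\mathfrak z_q(k).
\]
Consequently, $H_{\Gamma_{3k+2}}(q)=q^{-1}\mathfrak z_q^*(2,1,\dots,1)/(q)_\infty^{k+1}$.
\end{Proposition}

\begin{proof}
Parametrize $n_1\geq\cdots\geq n_k\geq1$ by $n_i=1+r_i+\cdots+r_k$, and put $n_{k+1}=1$. Then $s+\sum_{i<j}s_ir_j=\sum_is_in_{i+1}$, so \eqref{binom} gives
\[
\sum_{\bs}q^sw(\br,\bs)=\prod_{i=1}^k\frac1{(q^{n_{i+1}})_{r_i+1}}
=\prod_{i=1}^k\frac{(q)_{n_{i+1}-1}}{(q)_{n_i}}
=\frac1{(q)_r}\prod_{i=1}^k\frac1{1-q^{n_i}}.
\]
Multiply by $(q)_r\,q^{r+1}/(1-q^{r+1})$, sum over $\br$, and apply \eqref{vdm}. Since $n_1=r+1$, the result is
\[
\mathfrak z_q^*(2,1,\dots,1)=\sum_{\bl}q^{\ell+1}\sum_{r=0}^{\ell}\frac{(q)_r}{1-q^{r+1}}\qbin{\ell}{r}
=\sum_{\bl}\frac{g_{\ell+1}\,q^{\ell+1}}{1-q^{\ell+1}},
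\qquad g_n:=\sum_{r=0}^{n-1}(q)_r\qbin{n}{r+1}.
\]
We have $g_0=0$, and by \eqref{pascal},
\[
g_{\ell+1}-g_\ell=\sum_{r=0}^{\ell}(q)_r\,q^{\ell-r}\qbin{\ell}{r}=(q)_\ell\sum_{s=0}^{\ell}\frac{q^s}{(q)_s}=1.
\]
The last sum telescopes because $q^s/(q)_s=1/(q)_s-1/(q)_{s-1}$ for $s\geq1$. Thus $g_n=n$, which proves the first equality. The second follows from $k\binom{n+k-1}{k}=(n+k-1)\binom{n+k-2}{k-1}$.
\end{proof}

\section{Final remarks}

Two observations help to explain the shape of the formulas.
\begin{itemize}
\item[(i)] The two families are built from the same pieces. In $H_{\Gamma_{3k+2}}(q)$, the terms with prescribed $\bl$ and $r$ add up to
\[
\frac{q^\ell}{(1-q^{\ell+1})\,(q)_\infty^{k+1}},
\]
and so do the terms of $H_{T_{2k+2}}(q)$ with prescribed $\bl$. The binomial coefficient in Theorem~\ref{main} counts the vectors $\bl$, and the additional factor $n=\ell+1$ in part (i) counts the values of $r$.

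\item[(ii)] Our order of summation was suggested by the work of Bessenrodt \cite{Bessenrodt} and of Bacher and Manivel \cite{BM} on hooks; see also \cite{BH}. The generating function of partitions with a marked cell of arm length $r$ and leg length $s$ is $q^{r+s+1}/\bigl((1-q^{r+s+1})(q)_\infty\bigr)$. Regev and Zeilberger \cite[Lemma~1]{RZ} prove this by writing it as $q^{r+s+1}\qbin{r+s}{r}$ times the sum \eqref{ends}, the marked cell being in row $u+1$ and column $v+1$. With this formula, Theorem~\ref{main}\,(i) becomes
\[
q\,(q)_\infty^{k}H_{\Gamma_{3k+2}}(q)=\sum_{\lambda}q^{|\lambda|}\sum_{x\in\lambda}\binom{h(x)+k-2}{k-1},
\]
where $\lambda$ runs over all partitions and $h(x)$ is the hook length of the cell $x$. The binary word in the proof of \eqref{vdm} traces the boundary of the diagram enclosed by the hook of $x$. It has length $h(x)-1$, and the binomial coefficient is the number of ways to cut it into $k$ possibly empty blocks.
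\end{itemize}

\end{document}
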